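\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Eins}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}

\title[Irreducible components of a $2$-adic deformation space]
{Irreducible components of a $2$-adic deformation space: a proof by weights}
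\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colmez, Dospinescu and Pa\v{s}k\=unas showed that the framed deformation space
of the trivial $2$-dimensional mod~$2$ representation of the absolute Galois
group of $\Q_2$ has two irreducible components, which are distinguished by the
determinant. We give a short and elementary proof. For a suitable choice of
weights on the coordinates, the four equations of either expected component have
very simple initial forms, and these generate a prime ideal.
\end{abstract}

\maketitle

\section{Introduction}

The surjectivity of the $p$-adic local Langlands correspondence for
$\GL_2(\Q_p)$ rests on the Zariski density of crystalline points in deformation
spaces of local Galois representations \cite{Colmez,Kisin}. This density is
checked one irreducible component at a time, so one needs a list of the
components. B\"ockle conjectured that they correspond to those of the deformation
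space of the determinant, and proved this with Juschka \cite{BJ} in dimension~$2$
for odd~$p$. The last case needed for the correspondence, that of the trivial
$2$-dimensional representation of $G_{\Q_2}$, was settled by Colmez, Dospinescu
and Pa\v{s}k\=unas \cite{CDP}. This note gives a simpler proof of their theorem.

The argument of \cite{CDP} has three stages. The deformation ring is shown to be
complete intersection; its generic fibre is shown to be normal, using Tate
duality and Serre's criterion; and the connected components are found by joining
points with chains of explicit $2$-adic discs. Babnik \cite{Babnik} extended
this strategy to non-split extensions of the trivial character by itself.
B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP} have since proved the conjecture
in general, and Pa\v{s}k\=unas and Quast \cite{PQ} have treated other reductive
groups. These proofs also go through Serre's criterion, and they obtain the
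required dimension estimates from pseudo-characters and geometric invariant
theory.

Here is the setting. We fix a finite extension $L$ of $\Q_2$, with ring of
integers $\OO$, uniformizer $\varpi$ and residue field $k$. On local artinian
$\OO$-algebras $(A,\mm_A)$ with residue field $k$, consider the functors of
continuous homomorphisms
$$G_{\Q_2}\to 1+\mm_A\qquad\text{and}\qquad G_{\Q_2}\to 1+\Mat_2(\mm_A).$$
We write $R_{\Eins}$ and $R^{\Box}$ for the rings which pro-represent them, and
$d:R_{\Eins}\to R^{\Box}$ for the homomorphism given by $\rho\mapsto\det\rho$.

\begin{thm}[{\cite[th.~1.1]{CDP}}]\label{main}
The schemes $\Spec R^{\Box}$ and $\Spec R_{\Eins}$ have two irreducible
components each. The morphism induced by $d$ maps each component of the first
onto a component of the second, and this gives a bijection between the two sets
of components.
\end{thm}

The two candidates for the components of $\Spec R^{\Box}$ are the spectra of
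rings $S_\eps$, $\eps=\pm1$, defined by $4$ equations in $12$ variables
(\S\ref{notations}). The whole difficulty is their irreducibility. We give the
variables weights from $1$ to $6$ and give $\varpi$ weight~$8$. A short
computation (\S\ref{weights}) shows that, for both signs, the initial forms of
the equations are
\begin{equation}\label{forms}
\begin{aligned}
g_1&=t+a^2+bc'+b'c, &\qquad g_2&=tu+ab'+a'b,\\
g_3&=tv+ac'+a'c,    &\qquad g_4&=x^2+uv.
\end{aligned}
\end{equation}
Where $t\neq0$, the first three can be solved for $t$, $u$ and $v$, and the last
one extracts the square root of a non-square. From this we deduce in
\S\ref{domain} that the associated graded ring of $S_\eps$, and hence $S_\eps$
itself, is an integral domain. The theorem follows in \S\ref{components}. There
is no singular locus to estimate and no connectedness to prove. We quote only
three results: the presentation of the maximal pro-$2$ quotient of $G_{\Q_2}$,
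Krull's intersection theorem, and the fact that polynomial rings are
Cohen--Macaulay.

\begin{remark}
The presentation of $R^{\Box}$, the rings $S_\eps$, the use of the
Cayley--Hamilton theorem and the section $\psi\mapsto\psi\oplus1$ of the
determinant are taken from \cite{CDP}. Proving that a deformation ring is a
domain by passing to an associated graded ring is the method of B\"ockle and
Juschka \cite{BJ}, who work with the quadratic parts of the equations; see also
\cite{Sander}. In our case the quadratic parts do not generate a prime ideal
(remark~\ref{why}). What we add is a filtration for which the method succeeds.
\end{remark}

\section{Notations and preliminaries}\label{notations}

Let $P=\OO[[x,u,v,t,y,a,b,c,z,a',b',c']]$, and define matrices in $\GL_2(P)$ by
\begin{gather*}
X=\begin{pmatrix}1+x&u\\ v&1+x+t\end{pmatrix},\\
Y=\begin{pmatrix}1+y&b\\ c&1+y+a\end{pmatrix},\qquad
Z=\begin{pmatrix}1+z&b'\\ c'&1+z+a'\end{pmatrix}.
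\end{gather*}
Thus $(X,Y,Z)$ is the universal triple of matrices lifting the identity. We
identify scalars with scalar matrices.

By \cite{Serre}, the maximal pro-$2$ quotient of $G_{\Q_2}$ is the pro-$2$ group
on three generators $\sigma_1,\sigma_2,\sigma_3$ with the single relation
$$\sigma_1^2\sigma_2^4\cdot\sigma_2\sigma_3\sigma_2^{-1}\sigma_3^{-1}=1,
\qquad\text{that is,}\qquad \sigma_1^2\sigma_2^5\sigma_3=\sigma_3\sigma_2.$$
The groups $1+\mm_A$ and $1+\Mat_2(\mm_A)$ are finite $2$-groups, so a
continuous homomorphism from $G_{\Q_2}$ to either of them is the same as a triple
of elements satisfying this relation. Therefore $R^{\Box}$ is the quotient of $P$
by the entries of $X^2Y^5Z-ZY$, and
\begin{equation}\label{R1}
R_{\Eins}=\OO[[s_1,s_2,s_3]]/(\eta^2-1),\qquad\text{where }\eta=(1+s_1)(1+s_2)^2.
\end{equation}
Put $\delta=\det X\,(\det Y)^2$. In $R^{\Box}$ we have $\delta=d(\eta)$, and so
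$\delta^2=1$.

Fix $\eps\in\{1,-1\}$ and let $S_\eps=R^{\Box}/(\delta-\eps)$. Define $e\in P$
and $M\in\Mat_2(P)$ by
$$e=\eps(\det Y)^{-2},\qquad M=\bigl(\tr(X)X-e\bigr)Y^5Z-ZY,$$
and set
$$f_1=M_{11},\qquad f_2=M_{12},\qquad f_3=M_{21},\qquad f_4=\det X-e.$$

\begin{lem}\label{equations}
$S_\eps=P/(f_1,f_2,f_3,f_4)$.
\end{lem}

\begin{proof}
Up to a unit, $f_4$ is $\delta-\eps$. Let $U=X^2Y^5Z$ and $V=ZY$. Modulo $f_4$
we have $M=U-V$ by the Cayley--Hamilton theorem, and $\det U=\delta^2\det V=\det V$.
It remains to see that the equation $M_{22}=0$ is redundant. Modulo
$(f_1,\dots,f_4)$ the matrices $U$ and $V$ agree in their other three entries, so
$0=\det U-\det V=V_{11}M_{22}$, and $V_{11}$ is a unit.
\end{proof}

\section{A general result about filtered local rings}

By a \emph{filtration} of a noetherian local ring $(A,\mm)$ we mean a chain of
ideals $A=F^0\supset F^1\supset\cdots$ such that $F^iF^j\subset F^{i+j}$ and every
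power of $\mm$ contains some $F^n$. Its image in a non-zero quotient of $A$ is
again a filtration. Let $\gr A=\bigoplus_n F^n/F^{n+1}$. Krull's intersection
theorem gives $\bigcap_nF^n=0$. Hence every $h\neq0$ lies in
$F^n\setminus F^{n+1}$ for a unique $n$, and has a non-zero \emph{initial form}
$\ini(h)\in F^n/F^{n+1}$. The following lemma is standard.

\begin{lem}\label{graded}
Let $h_1,\dots,h_r$ be non-zero elements of $\mm$ whose initial forms are a
regular sequence in $\gr A$. Then
$$\gr\bigl(A/(h_1,\dots,h_r)\bigr)=(\gr A)/(\ini(h_1),\dots,\ini(h_r)).$$
If this ring is an integral domain, then so is $A/(h_1,\dots,h_r)$.
\end{lem}

\begin{proof}
The kernel of the surjection $\gr A\to\gr(A/h_1A)$ is spanned by the initial
forms of the non-zero elements of $h_1A$. As $\ini(h_1)$ is not a zero divisor,
$\ini(hh_1)=\ini(h)\ini(h_1)$ for all $h\neq0$, so this kernel is generated by
$\ini(h_1)$. The first assertion follows by induction on $r$. For the second, if
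the graded ring is a domain, then two non-zero elements have initial forms with
non-zero product, and so their own product is non-zero.
\end{proof}

\section{The initial forms of the equations}\label{weights}

We assign weights as follows:
$$\begin{array}{c|c|c|c|c|c|c|c}
 & x,u,v & y,b,c & a & z,b',c' & a' & t & \varpi\\ \hline
\wt & 1 & 2 & 3 & 4 & 5 & 6 & 8
\end{array}$$
That is, $F^n\subset P$ consists of the series $\sum_\mu\lambda_\mu\mu$ such that
$8\val(\lambda_\mu)+\wt(\mu)\geq n$ for every monomial $\mu$ in the $12$
variables, where $\val(\varpi)=1$. This is a filtration, as
$F^{8n}\subset\mm_P^n$. Its associated graded ring is the weighted polynomial
ring
$$\gr P=k[\pi,x,u,v,t,y,a,b,c,z,a',b',c'],\qquad \pi=\ini(\varpi).$$

\begin{prop}\label{initial}
The initial forms of $f_1,\dots,f_4$ are the polynomials $g_1,\dots,g_4$
of \eqref{forms}. They have weights $6$, $7$, $7$ and $2$ respectively.
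\end{prop}

\begin{proof}
We write $\equiv$ for congruence modulo $F^8$, taken entry by entry for matrices.
Since $2\equiv0$, signs are irrelevant and squaring is additive on commuting
elements.

The entries of $Y-1$ lie in $F^2$, so $Y^4\equiv1+(Y-1)^4\equiv1$. Next,
$$\det Y=(1+y)^2+a(1+y)-bc\in 1+a+F^4,$$
so $(\det Y)^2\equiv1+a^2$. As $a^4\equiv0$, this gives $e\equiv1+a^2$. Finally
$\tr X\equiv t$. Therefore
$$M\equiv(tX+a^2)YZ+YZ+ZY.$$
The entries of $tX+a^2$ lie in $F^6$ and those of $YZ-1$ lie in $F^2$, so the
first term is congruent to $tX+a^2$. In computing $YZ+ZY$ we may discard the
scalars $1+y$ and $1+z$ from $Y$ and $Z$. We obtain
$$M\equiv tX+a^2+
\begin{pmatrix}bc'+b'c&ab'+a'b\\ ac'+a'c&bc'+b'c\end{pmatrix}.$$
Thus $f_1\equiv g_1+tx$, $f_2\equiv g_2$ and $f_3\equiv g_3$. Here $g_1$ is
homogeneous of weight $6$, while $tx$, $g_2$ and $g_3$ are homogeneous of
weight~$7$. This proves the claim for $f_1,f_2,f_3$.

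Modulo $F^3$ we have $2=t=0$ and $e=1$, so $f_4=(1+x)^2-uv-1=g_4$, which is
homogeneous of weight~$2$.
\end{proof}

\begin{remark}\label{why}
Let us explain the choice of weights; this is not used below. If one reduces
modulo $\varpi$ and eliminates $t$ by means of $f_4$, the quadratic parts of
$f_1,f_2,f_3$ are $x^2+uv+bc'+b'c$, $ab'+a'b$ and $ac'+a'c$. The ideal they
generate is not prime: it contains $a(bc'+b'c)$, but neither factor. The remedy
is to keep the terms $tu$ and $tv$, together with both contributions $a^2$ and
$bc'+b'c$ to $t$. The weights are obtained by requiring $g_1,g_2,g_3$ to be
homogeneous, with $u,v$ of weight $1$ and $b,c$ of weight~$2$.
\end{remark}

\section{$S_\eps$ is an integral domain}\label{domain}

In a polynomial ring over a field, with variables of positive weights, $r$
homogeneous elements of positive weight whose zero locus has codimension $r$ form
a regular sequence. This is the Cohen--Macaulay property of the local ring at the
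origin \cite[th.~17.4 and 17.8]{Matsumura}; by homogeneity, regularity can be
tested in that local ring.

\begin{prop}\label{prime}
The sequence $g_1,\dots,g_4$ is regular in $\gr P$, and the ring
$B=(\gr P)/(g_1,\dots,g_4)$ is an integral domain in which $\pi\neq0$.
\end{prop}

\begin{proof}
In characteristic $2$ we have the identity
$$ag_1+cg_2+bg_3=a^3+t(a+cu+bv).$$
Hence, at a common zero of $g_1,\dots,g_4$ and $t$, we have $a=0$, and then
$bc'+b'c=a'b=a'c=0$. This zero locus is therefore contained in
$$V(t,\ x^2+uv,\ a,\ b,\ c)\ \cup\ V(t,\ x^2+uv,\ a,\ a',\ bc'+b'c).$$
Each of these two sets is defined by $5$ equations in pairwise disjoint sets of
variables, and so has codimension $5$. It follows that $g_1,\dots,g_4,t$ is a
regular sequence. This proves the first assertion, and shows that $B$ embeds in
$B[1/t]$.

Put $\tau=a^2+bc'+b'c$ and $C=k[\pi,y,a,b,c,z,a',b',c'][1/\tau]$. Once $t$ is
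inverted, the equations $g_1=g_2=g_3=0$ say exactly that $t=\tau$,
$u=(ab'+a'b)/\tau$ and $v=(ac'+a'c)/\tau$. Thus
$$B[1/t]=C[x]/(x^2-w/\tau^2),\qquad\text{where } w=(ab'+a'b)(ac'+a'c).$$
The polynomial $w$ has degree $1$ in $b'$, so it is not a square in the fraction
field $K$ of $C$. Hence $K[x]/(x^2-w/\tau^2)$ is a field. It contains $B[1/t]$,
since $B[1/t]$ is free over $C$, and $\pi$ is non-zero in it.
\end{proof}

\begin{cor}\label{Sdomain}
$S_\eps$ is an integral domain of characteristic $0$.
\end{cor}

\begin{proof}
By lemma~\ref{equations} and propositions~\ref{initial} and~\ref{prime}, we may
apply lemma~\ref{graded} to $f_1,\dots,f_4\in P$. We find that $\gr S_\eps=B$ and
that $S_\eps$ is a domain. As $\pi\neq0$ in $B$, we have $\varpi\neq0$ in
$S_\eps$, so the prime ideal $\ker(\OO\to S_\eps)$ is zero.
\end{proof}

\section{The irreducible components of $\Spec R^{\Box}$}\label{components}

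\begin{proof}[Proof of theorem~\ref{main}]
For $\eps=\pm1$, consider the ideals $\pp_\eps=(\delta-\eps)$ of $R^{\Box}$ and
$\qq_\eps=(\eta-\eps)$ of $R_{\Eins}$. The quotients
$$R^{\Box}/\pp_\eps=S_\eps\qquad\text{and}\qquad
R_{\Eins}/\qq_\eps\cong\OO[[s_2,s_3]]$$
are domains of characteristic $0$, by corollary~\ref{Sdomain} and by \eqref{R1}.
Since $\delta^2=1$, every prime of $R^{\Box}$ contains $\pp_1$ or $\pp_{-1}$.
Neither of these two primes contains the other, because $2$ lies in their sum but
in neither of them. So they are the two minimal primes of $R^{\Box}$. For the
same reasons, $\qq_1$ and $\qq_{-1}$ are the two minimal primes of $R_{\Eins}$.

As $d(\eta)=\delta$, the inverse image of $V(\qq_\eps)$ in $\Spec R^{\Box}$ is
$V(\pp_\eps)$. The morphism $\Spec R^{\Box}\to\Spec R_{\Eins}$ is surjective,
since $\psi\mapsto\psi\oplus1$ defines a section of it. It therefore maps
$V(\pp_\eps)$ onto $V(\qq_\eps)$ for both values of $\eps$.
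\end{proof}

\begin{remark}
The first stage of the argument of \cite{CDP} now comes out as a consequence. The
proof of lemma~\ref{graded} shows that $f_1,\dots,f_4$ is a regular sequence in
$P$, so both rings $S_\eps$, and hence $R^{\Box}$, have dimension $9$. Since
$R^{\Box}$ is defined by $4$ equations in a regular ring of dimension $13$, it is
complete intersection and has no embedded primes. It is thus flat over $\OO$. It
is also reduced, being a subring of
$R^{\Box}[1/2]=S_1[1/2]\times S_{-1}[1/2]$. For the passage from
theorem~\ref{main} to the density of crystalline points and to the surjectivity
of the correspondence, which needs no change, we refer to
\cite[\S\S~9 and~10]{CDP}.
\end{remark}

\end{document}
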